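\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[]{On the Algebraicity of Horizontal Slices of Finite Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

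\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be the classifying space of polarized Hodge structures with given Hodge numbers on a lattice $(H_\Z,Q)$, and let $\Gamma$ be a subgroup of finite index in $\Aut(H_\Z,Q)$. A period map is a holomorphic map to $\Gamma\backslash D$ which is locally liftable and horizontal. In general $\Gamma\backslash D$ is not algebraic~\cite{GRT}. Nevertheless, the image of a proper period map defined on an algebraic variety is quasi-projective, by the theorem of Bakker, Brunebarbe and Tsimerman~\cite{BBT}. We study the converse problem: which closed horizontal analytic subvarieties of $\Gamma\backslash D$ arise in this way?

A horizontal slice carries the Hodge metric $\omega$. Lu~\cite{Lu} proved that this metric is K\"ahler with negative Ricci curvature. He deduced that a smooth Calabi--Yau moduli space is quasi-projective if $\omega$ is complete with bounded curvature, and he remarked that a much weaker hypothesis suffices. Since period images have finite volume~\cite{Gr}, the weakest hypothesis one can hope for is finite volume alone. We prove that it suffices in dimension one, for every weight and all Hodge numbers.

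\begin{theorem}\label{thm1}
Let $Z\subset\Gamma\backslash D$ be a closed irreducible horizontal analytic curve. Then $Z$ has finite area for the Hodge metric if and only if it is the image of a proper period map defined on a smooth algebraic curve. In that case $Z$ is quasi-projective. In particular it has finite genus, finitely many ends and singular points, and finitely generated monodromy.
\end{theorem}

Nothing is assumed about the curvature, the singularities or the topology of $Z$. By slicing we obtain a theorem in every dimension.

\begin{theorem}\label{thm2}
Let $X$ be a projective manifold of dimension $n$ with a K\"ahler form $\omega_X$. Let $U\subset X$ be a nonempty connected open set in the classical topology, and let $f:U\to\Gamma\backslash D$ be a proper period map. Then $U$ is Zariski open if and only if
\[
\int_U f^*\omega\wedge\omega_X^{n-1}<\infty .
\]
\end{theorem}

We also obtain a compactness statement which needs no bound on the genus or on the number of cusps.

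\begin{cor}\label{cor1}
A sequence of curves as in Theorem~\ref{thm1} with bounded areas has a subsequence which converges, as currents, to a finite (possibly empty) sum of algebraic horizontal curves.
\end{cor}

We do not prove Theorem~\ref{thm1} for abstract slices of dimension at least two, and we do not bound the genus of $Z$ in terms of its area.

Sections 2--4 contain the basic estimates and the linear algebra. In Section 5 we find the exact rate at which the area decays at infinity. In Section 6 we separate the ends of slowest decay from the rest of the curve, and in Section 7 we show that their short loops have proportional monodromy. The theorems are proved in Section 8.

The idea of the proof is the following. The area far out is small, so the level curves of a suitable exhaustion are short. Their monodromy is integral, so it must lie deep in a unipotent radical. This forces the area to decay at least as fast as it was assumed to, with equality only along horizontal $SL_2$-orbits. Thus the rate of decay takes one of finitely many values, and the ends of slowest decay are close to $SL_2$-orbits on average. Using integrality again, we show that these ends are punctured discs. We then remove them and repeat the argument.

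When $D$ is Hermitian symmetric, one can use the Baily--Borel compactification and Bishop's extension theorem~\cite{Bi}. No such ambient space is available for general $D$. The results of Griffiths~\cite{Gr}, Sommese~\cite{So} and~\cite{BBT} start from a source which is already compactified, and Schmid's orbit theorems~\cite{Sc} start from a punctured disc. The compactification theorems of Mok--Zhong~\cite{MZ} and Yeung~\cite{Ye} assume bounded curvature. Engel and Tayou~\cite{ET} study horizontal subvarieties of bounded volume in compact quotients. For minimal surfaces in cusped hyperbolic $3$-manifolds there are related results under the hypothesis of finite topology or bounded curvature~\cite{CHMR}. Our use of integral elements which are almost horizontal is in the spirit of Cattani--Deligne--Kaplan~\cite{CDK}. The blow-up in Section 7 follows the usual pattern of the regularity theory of minimal surfaces.

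\section{The Short Loops}

Let $m$ be the rank of $H_\Z$, and let $G=\Aut(H_\R,Q)$, with Lie algebra $\frk g$. A point $F\in D$ determines the Hodge inner product on $H_\R$. On $\End(H_\R)$ we put $\ip XY=\tr XY^*$ and $X^s=(X+X^*)/2$. Let $R\in\frk g$ act on $H^{p,q}$ by $i(p-q)/2$, and define subspaces of $\frk g$ by
\[
\frk v=\ker\ad R,\qquad \frk h=\ker((\ad R)^2+1).
\]
The elements of $\frk v$ are skew and those of $\frk h$ are self-adjoint. We identify $T_FD$ with the orthogonal complement of $\frk v$ in $\frk g$. This gives an invariant metric on $D$, which induces the Hodge metric up to a constant factor. The horizontal space is $\frk h$, with complex structure $J=-\ad R$. We write $X^{\frk h}$ for the component of $X$ in $\frk h$, and $X^\perp$ for its component orthogonal to $\frk v+\frk h$. We call $X$ \emph{horizontal} if $X^\perp=0$. Put $\LL=\frac1{m!}\End(H_\Z)$. It contains the logarithms of the unipotent elements of $\Gamma$.

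Until the proof of Theorem~\ref{thm1}, $\Gamma$ is neat, and $M$ is a noncompact Riemann surface with compact, possibly empty, boundary. We are given a proper period map $f:M\to\Gamma\backslash D$ of finite area, injective outside a countable set. Its lift to the universal cover is written $x\mapsto F(x)$. Lengths and areas refer to the induced metric, whose isolated zeros play no role. We write $B(x,s)$ for a ball in $M$, and $\tilde B(x,s)$ for the ball about a chosen lift of $x$ in the universal cover.

For a Lipschitz function, the boundary of almost every relatively compact sublevel set is a sum of countably many closed Lipschitz curves, whose lengths add up to its perimeter~\cite[4.2.25]{Fe}. We call these its boundary loops. All domains below are of this kind. The length of a loop $\gamma$ is $|\gamma|$. The letters $c,C$ denote positive constants.

\begin{lemma}\label{unip}
There is $\varepsilon_0>0$ with the following property. Suppose $T\in G$ is unipotent or lies in $\Gamma$, and $d=d(F,TF)\le\varepsilon_0$. Then $T$ is unipotent and $|\log T|\le Cd$ at $F$.
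\end{lemma}

{\bf Proof:} Write $T=(1+O(d))k$, where $k$ fixes $F$ and is therefore orthogonal. If $T\in\Gamma$, its characteristic polynomial belongs to a finite set and has all its roots near the unit circle. For small $\varepsilon_0$ they are roots of unity, so $T$ is unipotent by neatness. In both cases $(k-1)^m=O(d)$. Hence $k=e^Y$ with $Y$ small and skew, and $\log T=Y+O(d)$. Now $\tr(\log T)^2=0$ gives $|Y|^2\le C(|Y|d+d^2)$. \qed

\begin{lemma}\label{loop}
Let $\gamma$ be a loop with $|\gamma|\le\varepsilon_0$ and monodromy $e^{N_\gamma}$. Write its lift as $g(s)F$, with $g(0)=1$ and $\xi=g^{-1}g'\in\frk h$ of unit length. Then
\begin{equation}\label{eqloop}
|N_\gamma|\le C|\gamma|,\qquad |N_\gamma^\perp|\le C|\gamma|^2,\qquad
N_\gamma^s,\ N_\gamma^{\frk h}=\int\xi\,ds+O(|\gamma|^2).
\end{equation}
If a relatively compact domain $\Omega$ has sufficiently small area and perimeter, then
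\begin{equation}\label{eqarea}
\area\Omega=\Big|\sum_{\gamma\subset\partial\Omega}\ip R{N_\gamma}\Big|+O\Big(\sum_{\gamma\subset\partial\Omega}|\gamma|^2\Big),
\end{equation}
each term being computed at a point of $\gamma$.
\end{lemma}

{\bf Proof:} We have $g(|\gamma|)=1+\int\xi\,ds+O(|\gamma|^2)$. By Lemma~\ref{unip}, $e^{N_\gamma}=g(|\gamma|)e^{Y_\gamma}$ with $Y_\gamma\in\frk v$ and $|Y_\gamma|\le C|\gamma|$. This gives \eqref{eqloop}.

The line bundle $\bigotimes\det(H^{p,q})^{p-q}$ has the invariant connection form $2i\ip R{g^{-1}dg}$. Since $\ip R{[\xi,J\xi]}=|\xi|^2$ on $\frk h$, its curvature on $M$ is $-2i$ times the area form. Comparing curvature and holonomy, we get
\begin{equation}\label{eqmod}
\area\Omega\equiv\pm\sum\ip R{Y_\gamma}\pmod\pi .
\end{equation}
When both sides are small they are equal. \qed

\section{The Depth Function}

We recall the reduction theory of Stuhler and Grayson~\cite{St,Ga} for the Euclidean lattice $H_\Z$ at $F$. Plot the points $(\operatorname{rank}W,-\log\operatorname{covol}W)$ for all sublattices $W$. The upper boundary of their convex hull has slopes $a_1\ge\dots\ge a_m$. If $a_k>a_{k+1}$, the vertex over $k$ comes from a unique sublattice $W_k$, which is locally independent of $F$. These sublattices form the canonical flag. There is a basis $u_1,\dots,u_m$ of $H_\Z$, adapted to this flag, such that $(e^{a_i}u_i)$ differs from an orthonormal basis by an upper triangular matrix which is bounded and has bounded inverse. We call this orthonormal basis the \emph{frame}, and matrix entries will refer to it. It follows that
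\begin{equation}\label{red}
X\in\LL,\ |X|\le e^{-t}\quad\Longrightarrow\quad X_{ij}=0\ \text{ unless }\ a_i-a_j\ge t-C,
\end{equation}
\begin{equation}\label{wedge}
X,Y\in\LL,\ |X\wedge Y|\le ce^{-C|a|}\quad\Longrightarrow\quad X\wedge Y=0 .
\end{equation}
The map $a=(a_1,\dots,a_m)$ is Lipschitz on $\Gamma\backslash D$, and $\sum a_i$ is constant. It is proper, because $Q$ has only finitely many Gram matrices in the bases $(u_i)$ when $a$ is bounded.

For self-adjoint $X$ we put $q_X(\xi)=\ip{|\ad X|\xi}\xi$, where $|\ad X|$ is the absolute value of the self-adjoint operator $\ad X$.

\begin{lemma}\label{lap}
Let $\varphi$ be a smooth symmetric function on $\R^m-\{0\}$, homogeneous of degree one. Regard $\varphi=\varphi(a)$ as a function on $M$, and let $X=\operatorname{diag}(\partial_i\varphi)$. Where $|a|\ge1$, the function $\varphi$ is $C^{1,1}$, $d\varphi=\ip X\cdot$, and $\Delta\varphi$ is bounded. If $\partial_1\varphi\ge\dots\ge\partial_m\varphi$, then for a unit tangent vector $\xi$,
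\[
-\Delta\varphi=q_X(\xi)+q_X(J\xi)+O(1/|a|).
\]
The error term vanishes where $\varphi$ is linear in $a$.
\end{lemma}

{\bf Proof:} Let $D_k=a_1+\dots+a_k$. Where $a_k>a_{k+1}$, let $P_k$ be the orthogonal projection onto $W_k\otimes\R$. Along the geodesic of the symmetric space of $G$ generated by a self-adjoint $\xi$, we have $D_k=\mathrm{const}-\frac12\log\det(P_ke^{-2s\xi}|_{W_k})$. Hence
\[
dD_k(\xi)=\ip{P_k}\xi,\qquad \operatorname{Hess}D_k(\xi,\xi)=-|[P_k,\xi]|^2 .
\]
Put $c_k=\partial_k\varphi-\partial_{k+1}\varphi$. It has Lipschitz constant $O(1/|a|)$ and vanishes where $a_k=a_{k+1}$. So $d\varphi=\sum c_k\,dD_k$ is Lipschitz, and so is the tensor $\sum c_k|[P_k,\cdot]|^2$. This tensor equals $q_X$ when all $c_k\ge0$. The map from $M$ to the locally symmetric space is harmonic~\cite[Theorem 1.1]{Lu}. Thus $\Delta\varphi$ is the trace of the Hessian on the tangent plane. \qed

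\section{The Critical Triples}

Fix $\kappa>0$. For self-adjoint $X$ and $N\in\frk g$, define the \emph{defect}
\[
\delta_X(N)=q_X(N^s)^{1/2}-\sqrt\kappa\,\ip X{JN^{\frk h}} .
\]
Suppose that $v$ is self-adjoint, that $|v|=1$, and that $N$ is a sum of eigenvectors of $\ad v$ with eigenvalues $\ge\kappa$. Then $q_v(N^s)\ge\kappa|N^s|^2$ and $|N^{\frk h}|\le|N^s|$, so $\delta_v(N)\ge0$.

\begin{definition}
We call such an $(F,v,N)$ a triple if moreover $N$ is horizontal and $|N^s|=1$. It is critical if $\delta_v(N)=0$, that is, if $[v,N]=\kappa N$ and $JN^s=v$.
\end{definition}

The triples form a compact set modulo $G$.

\begin{lemma}\label{sl2}
For a critical triple put $\ee=N/\kappa$ and $\hh=2v/\kappa$.
\begin{enumerate}
\item $(\ee,\hh,\ee^*)$ is an $\frk{sl}_2$-triple, and $|\ip RN|=1/\kappa$. In particular, there are only finitely many possibilities for $\kappa=2/|\hh|$ and for the spectrum of $v$.
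\item The map $\tau\mapsto e^{\tau\ee}F$ is a proper embedding of $\{\operatorname{Im}\tau>-1\}$ in $D$, and $e^{is\ee}F=e^{\frac12\log(1+s)\hh}F$.
\item Let $\nu$ be horizontal, and a sum of eigenvectors of $\ad\hh$ with eigenvalues $\ge2$. Then $Y=[\nu,\ee^*]$ satisfies $Y=2J\nu^s$ and $[Y,\ee]=2\nu$.
\end{enumerate}
\end{lemma}

{\bf Proof:} Write $N=\xi+n$ with $\xi\in\frk h$ and $n\in\frk v$, so that $|\xi|=|n|=1$. We have $[v,\xi]=\kappa n$ and $[v,n]=\kappa\xi$. Since $J$ commutes with $\ad n$, the last equation gives $[n,\xi]=\kappa v$. These are the $\frk{sl}_2$ relations. They also show that $R_0=R+\frac12(\ee-\ee^*)$ commutes with this $\frk{sl}_2$ and is therefore orthogonal to it. This proves (1). The $SL_2(\R)$-orbit of $F$ has the complex tangent plane spanned by $\xi$ and $v$. So it is an equivariantly and holomorphically embedded half plane, which is (2).

For (3), decompose $\frk g$ into isotypic parts $S^p\otimes\frk m_p$ under $\frk{sl}_2$. Horizontality means $\ad R((\ad R)^2+1)\nu=0$, and this holds for each isotypic part of $\nu$. Its term of lowest weight is therefore killed by $(\ad\ee^*)^3$. As this weight is at least $2$, we must have $p=2$. Thus $\nu=\ee\otimes y$. The vector $\ee$ has nonzero components for all three eigenvalues $0,\pm i$ of $\frac12\ad(\ee-\ee^*)$. So horizontality forces $R_0y=0$. Hence $X\mapsto X\otimes y$ commutes with the actions of $\frk{sl}_2$ and of $R$, and the identities follow from the case $\nu=\ee$. \qed

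\section{The Decay of the Area}

From now on, $\kappa$ is the \emph{exponent} of $M$:
\[
\kappa=\sup\Big\{\lambda:\int_Me^{\lambda|a|}<\infty\Big\}.
\]
We use functions $\varphi$ as in Lemma~\ref{lap} with $|a|/2\le\varphi\le1.1|a|$. Let $A(r)$ and $L(r)$ be the area and the perimeter of $\{\varphi>r\}$. Sums over $\gamma$ run over its boundary loops. Put
\[
\Phi_\gamma=\int_\gamma|\nabla\varphi|,\qquad\Phi(r)=\sum\Phi_\gamma .
\]
By the coarea formula, $L\le-CA'$, and $L(r')\to0$ along a sequence $r'\to\infty$. We apply Green's formula and \eqref{eqarea} to $\{r<\varphi<r'\}$. For almost every large $r$ this gives
\begin{equation}\label{green}
\Phi(r)=-\int_{\varphi>r}\Delta\varphi,\qquad A(r)\le\sum|\ip R{N_\gamma}|+CL(r)^2,
\end{equation}
the second formula provided $L(r)$ is small.

\begin{lemma}
We have $0<\kappa\le2$.
\end{lemma}

{\bf Proof:} Take $\varphi=|a|$. By \eqref{green}, $A\le CL\le-CA'$, so $\kappa>0$. If $\kappa>2$, then $L(r)\le e^{-2r}$ outside a set of finite measure. On such levels all $N_\gamma$ vanish by \eqref{red}, so $A\le C(A')^2$. Then $A(r)=0$ for large $r$, and $M$ is compact. \qed

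Choose a function $\varepsilon(t)$ decreasing to zero so slowly that $\int_Me^{(\kappa-\varepsilon(|a|))|a|}<\infty$. Call a large level $r$ \emph{good} if the integral of the same function over $\{\varphi=r\}$ is at most $1$. The other levels have finite total measure. We write $E(r)$ for any nonnegative function such that $e^{\kappa'r}E(r)$ is integrable over the good levels for some $\kappa'>\kappa$. For example, $\sum|\gamma|^{3/2}=E(r)$.

Call a loop \emph{essential} if $|N_\gamma|>|\gamma|^{3/2}$. The other loops contribute only $E(r)$ to the sums below. A loop on a good level has length at most $e^{-(\kappa-o(1))|a|}$. So \eqref{eqloop} and \eqref{red} show that, for essential loops on good levels,
\begin{equation}\label{limit}
\big(F,\ \operatorname{diag}(a)/|a|,\ N_\gamma/|N_\gamma^s|\big)\ \text{ approaches the set of triples as } r\to\infty .
\end{equation}

If $\xi$ is the unit tangent of $\gamma$, then $|\nabla\varphi|=\ip X{J\xi}$. Hence
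\[
\Phi_\gamma=\ip X{JN_\gamma^{\frk h}}+O(|\gamma|^2).
\]
Suppose that the $\partial_i\varphi$ are in decreasing order along $\gamma$. We have $q/|\nabla\varphi|\ge2\sqrt{\kappa q}-\kappa|\nabla\varphi|$, and $q_X^{1/2}$ is a seminorm which varies by $O(|\gamma|^{1/2})$ along $\gamma$. Thus \eqref{eqloop} gives the key inequality
\begin{equation}\label{key}
\int_\gamma\frac{q_X(\xi)}{|\nabla\varphi|}\ \ge\ \kappa\Phi_\gamma+2\sqrt\kappa\,\delta_X(N_\gamma)-C|\gamma|^{3/2}.
\end{equation}

Let $\Sigma\subset\R^m$ be the finite set of spectra, in decreasing order, of the operators $v$ in critical triples.

\begin{lemma}\label{fast}
For every neighborhood of $\Sigma$ there is $\kappa'>\kappa$ such that $e^{\kappa'|a|}$ is integrable over the part of $M$ where $a/|a|$ is outside this neighborhood. In particular $\Sigma\neq\emptyset$, and $\kappa$ belongs to a finite set depending only on $m$.
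\end{lemma}

{\bf Proof:} Choose $\chi\ge0$ smooth, symmetric and homogeneous of degree one, zero near $\Sigma$, and at least $|a|$ on the decreasing vectors $a$ in question. Let $\varphi=|a|+\theta\chi$. For small $\theta>0$ the $\partial_i\varphi$ are in decreasing order. By compactness we may also assume that every triple satisfies $\delta_X(N)\ge0$ and $q_X(N^s)\ge\kappa/2$, where $X$ is the gradient of $\varphi$ at $v$. Indeed, $X=v$ off the support of $\chi$, while $\delta_v(N)\ge c$ on it.

Put
\[
\Psi(r)=\int_{\varphi>r}\big(q_X(\xi)+q_X(J\xi)\big),\qquad S(r)=\sum q_X(N_\gamma^s)^{1/2}.
\]
By \eqref{green}, \eqref{limit} and \eqref{key}, on good levels we have
\[
-\Psi'\ge(\sqrt\kappa-o(1))S-E,\qquad\sqrt\kappa\,\Phi\le(1+o(1))S+E,\qquad A\le CS+E.
\]
By Lemma~\ref{lap}, $\Psi=\Phi+O(A/r)$. Therefore $-\Psi'\ge(\kappa-o(1))\Psi-E$ on good levels. Since $\Psi$ is nonincreasing, $\Psi(r)\le e^{-(\kappa-o(1))r}$. Integrating $A\le-C\Psi'+E$ over the good levels of $[r-1,r]$, we get the same bound for $A(r)$. As $\varphi\ge(1+\theta)|a|$ on the set in question, the lemma follows. \qed

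We now fix $\varphi$ for the rest of the argument. Let $\theta\le\kappa/100$ be small. Choose $\varphi$ with $|a|/2\le\varphi\le|a|$ such that
\[
\varphi=\textstyle\sum\sigma_ia_i\quad\text{when $a/|a|$ is within $2\theta$ of }\sigma\in\Sigma .
\]
In this region $\varphi$ is smooth and superharmonic, $X=v:=\operatorname{diag}(\sigma)$, and $|\nabla\varphi|\le1$. Moreover
\begin{equation}\label{inner}
\sigma_i-\sigma_j\in\tfrac\kappa2\Z,\qquad|a_i-a_j-(\sigma_i-\sigma_j)\varphi|\le\kappa\varphi/10 .
\end{equation}
We call a loop \emph{inner} if $a/|a|$ is within $\theta$ of $\Sigma$ at one of its points. The other loops have total length $E(r)$. By \eqref{red} and \eqref{inner}, for an inner loop on a good level, $N_\gamma$ involves only eigenvalues $\ge\kappa$ of $\ad v$. So $\delta_v(N_\gamma)\ge0$. Let $\delta(r)$ be the sum of these defects, and put
\[
\ell(x)=e^{-\kappa\varphi(x)}.
\]

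\begin{definition}
Let $x$ lie in the above region and let $0\ne N\in\LL\cap\frk g$. The pair $(x,N)$ is $\eta$-critical if $\varphi(x)\ge1/\eta$ and $(v,N/|N^s|)$ is within $\eta$ of a critical triple at $F(x)$.
\end{definition}

By compactness, an essential inner loop on a high good level gives an $\eta$-critical pair as soon as $\delta_v(N_\gamma)/|N_\gamma|$ is small enough.

When we study a sequence of $o(1)$-critical pairs $(x_k,N_k)$, we pass to subsequences freely and often omit $k$. We translate by elements of $G$ so that $F(x_k)$ is a fixed point $o$; the lattice then depends on $k$. We may assume that the frames and the triangular matrices of Section 3 converge. We may also assume that the pairs converge to a critical triple with elements $\ee,\hh$, and that each $a_i-a_j$ and each $a_i-a_j-\kappa\varphi$ has a limit in $[-\infty,\infty]$. Since $[\ee,\ee^*]=\hh$ and $|\ee|^2=2/\kappa^2$, the entries of $\ee$ in the limit frame satisfy, for every $k$,
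\begin{equation}\label{moment}
\sum_{i,j}\ee_{ij}^2\,(a_i-a_j-\kappa\varphi)=\ip{\operatorname{diag}(a)}\hh-2\varphi/\kappa=0 .
\end{equation}

\begin{lemma}\label{lower}
If $\eta$ is small and $(x,N)$ is $\eta$-critical, then $|N|\ge c\,\ell(x)$.
\end{lemma}

{\bf Proof:} Otherwise there is a sequence as above with $|N|=o(\ell)$. By \eqref{red}, $a_i-a_j-\kappa\varphi\to+\infty$ whenever $\ee_{ij}\neq0$. This contradicts \eqref{moment}. \qed

\begin{prop}\label{decay}
There is a constant $0<\Phi_\infty<\infty$ such that
\begin{enumerate}
\item $\Phi(r)\sim\Phi_\infty e^{-\kappa r}$ and $A(r)\sim\kappa^{-1}\Phi_\infty e^{-\kappa r}$;
\item $e^{\kappa r}\delta(r)$ is integrable over the good levels;
\item $\int_{\varphi>r}\big|1-|\nabla\varphi|^2\big|=o(e^{-\kappa r})$.
\end{enumerate}
\end{prop}

{\bf Proof:} Let $\Psi(r)$ be the integral of $-\Delta\varphi$ over the part of $\{\varphi>r\}$ where $a/|a|$ is within $2\theta$ of $\Sigma$. It is nonincreasing, and $\Phi=\Psi+O(e^{-\kappa'r})$ by Lemma~\ref{fast}. By \eqref{key},
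\begin{equation}\label{ode}
-\Psi'\ge\kappa\Psi+2\sqrt\kappa\,\delta-E
\end{equation}
on good levels. Let $\mu(r)$ be the measure of the other levels in $[r,\infty)$. Multiplying by $e^{\kappa(r+\mu(r))}$, we see that $e^{\kappa r}\Psi(r)$ has a finite limit $\Phi_\infty$ and that (2) holds.

Suppose $\Phi_\infty=0$. An $\eta$-critical essential loop has $\Phi_\gamma\ge ce^{-\kappa r}$ by Lemma~\ref{lower}, so there is none on high good levels. Hence $\sum|N_\gamma|\le C\delta+E$, and so $\Psi+A\le C\delta+E$. By \eqref{ode}, $\Psi$ and $A$ decay with an exponent larger than $\kappa$. Since $\varphi/|a|$ is close to $1$ near $\Sigma$, this and Lemma~\ref{fast} contradict the definition of $\kappa$.

For large $r$ there is a good level $r'\in[r-o(1),r]$ on which $\delta+E=o(e^{-\kappa r})$. On it, by Lemma~\ref{sl2}(1) and \eqref{green},
\[
A(r)\le A(r')\le\kappa^{-1}\Phi(r')+o(e^{-\kappa r}).
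\]
On the other hand $\int_{\varphi>r}|\nabla\varphi|^2=\int_r^\infty\Phi\sim\kappa^{-1}\Phi_\infty e^{-\kappa r}$. As $|\nabla\varphi|\le1$ outside a set of negligible area, (1) and (3) follow. \qed

\section{The Ends of Slowest Decay}

\begin{definition}
A sequence $x_k\to\infty$ in $M$ is cuspidal if $a/|a|$ approaches $\Sigma$ and there are $o(1)$-critical pairs $(x_k,N_k)$ with $\limsup|N_k|/\ell(x_k)\le2\Phi_\infty$.
\end{definition}

\begin{lemma}\label{find}
Let $r_k\to\infty$, and let $B_k\subset\{|\varphi-r_k|\le C\}$ be open sets of area at least $ce^{-\kappa r_k}$. Then there is a cuspidal sequence $x_k\in B_k$.
\end{lemma}

{\bf Proof:} By Proposition~\ref{decay}(3), $\int_{B_k}|\nabla\varphi|^2\ge ce^{-\kappa r_k}$. By (1), the loops meeting $B_k$ have $\sum\Phi_\gamma\ge ce^{-\kappa r_k}$ for a set of levels of measure at least $c$. By (2) and Lemma~\ref{fast}, we can choose a good level in this set on which $\delta+E=o(e^{-\kappa r_k})$, and on which $a/|a|$ is within $o(1)$ of $\Sigma$ except on loops of total length $o(e^{-\kappa r_k})$. One of the remaining essential loops meeting $B_k$ then has $\delta_v(N_\gamma)=o(\Phi_\gamma)$. It is $o(1)$-critical, and $|N_\gamma|\sim\sqrt2\,\Phi_\gamma\le\sqrt2\,\Phi$. \qed

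Let $x_k$ be cuspidal, and write $\ell=\ell(x_k)$. Let $\frk l_0$ be the span of the matrix units $(i,j)$ for which $a_i-a_j-\kappa\varphi$ stays bounded. Let $\frk l_+$ be the span of those for which it tends to $+\infty$, and put $\frk l=\frk l_0+\frk l_+$. We use the same letters for the limit spaces. The spaces $\frk l$ and $\frk l_+$ are stable under upper triangular matrices, so they are rational. By \eqref{red}, elements of $\LL$ of norm $O(\ell)$ lie in $\frk l$, and those of norm $o(\ell)$ lie in $\frk l_+$. The image of $\ell^{-1}(\LL\cap\frk l)$ in $\frk l/\frk l_+\cong\frk l_0$ converges to a lattice $\Lambda$.

\begin{lemma}\label{gap}
The horizontal elements of the limit space $\frk l$ form a subspace $\frk a$ of $\frk l_0$, and $\ee\in\frk a$. Consequently $|X|\le C|X^\perp|$ for $X\in\frk l_+$ and large $k$.
\end{lemma}

{\bf Proof:} We have $\ee\in\frk l$, so $\ee\in\frk l_0$ by \eqref{moment}. Let $\nu\in\frk l$ be horizontal. By \eqref{inner}, Lemma~\ref{sl2}(3) applies to it. On the nonzero entries of $Y=[\nu,\ee^*]$, the differences $a_i-a_j$ are bounded below. Since $Y$ is self-adjoint, they are bounded. Hence $\nu=\frac12[Y,\ee]\in\frk l_0$. \qed

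\begin{lemma}\label{iso}
There are constants $c_1,c,C$ such that the following holds for every cuspidal sequence and large $k$. A domain in $B(x_k,2c_1)$ of perimeter $L\le c\ell$ has area at most $CL^2$. For $y\in B(x_k,c_1)$ and $s\le c_1$,
\begin{equation}\label{dens}
\area B(y,s)\ge c\min(s^2,s\ell).
\end{equation}
\end{lemma}

{\bf Proof:} For some $c_1$, every $X\in\LL$ with $|X|\le c_1\ell$ satisfies $c_1|X|\le|X^\perp|$ at all points within $2c_1$ of $F(x_k)$. Otherwise a diagonal argument gives a cuspidal sequence and $0\ne X\in\frk l_+$ with $|X^\perp|=o(|X|)$, contrary to Lemma~\ref{gap}. So the boundary loops of our domain have $|N_\gamma|\le C|\gamma|^2$, and \eqref{eqarea} gives the first assertion. Thus $\alpha(s)=\area B(y,s)$ satisfies $\alpha'\ge c\min(\sqrt\alpha,\ell)$, which gives \eqref{dens}. \qed

\begin{prop}\label{peel}
For large $r_0$ there is a union $\EE$ of components of $\{\varphi>r_0\}$ such that every sequence tending to infinity in $\EE$ is cuspidal, and $M-\EE$ is compact or has exponent larger than $\kappa$.
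\end{prop}

{\bf Proof:} By \eqref{dens} and Lemma~\ref{find}, applied to smaller and smaller balls, a sequence within $c_1$ of a cuspidal sequence is cuspidal. By iteration the same is true at any bounded distance.

Call $x$ \emph{heavy} if $\area B(x,1)\ge c_2\ell(x)$. By \eqref{dens} we can choose $c_2$ so that cuspidal sequences are eventually heavy. Conversely, heavy points tending to infinity are cuspidal, by Lemma~\ref{find} and the preceding paragraph. Hence for large $r_0$ the heavy points of $\{\varphi>r_0\}$ form an open and closed subset $\EE$.

The function $\varphi$ is smooth near $\EE$, and we take $r_0$ to be a regular value there. Then $M-\EE$ has compact smooth boundary. Suppose it is noncompact with exponent $\kappa$. Applying Proposition~\ref{decay}(1) to it, and then Lemma~\ref{find}, we find a cuspidal sequence in $M-\EE$. This is a contradiction. \qed

\section{The Local Monodromy}

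So far we know the shape of $\EE$ only on average, and $\EE$ could still have infinitely many small handles. In this section we study it at the scale $\ell$. We fix a sequence $x=x_k\to\infty$ in $\EE$ and keep the notation of Section 6. Constants may depend on the sequence.

Let $\rho=\rho_k$ tend to zero sufficiently slowly. By Proposition~\ref{decay},
\begin{equation}\label{slow}
\area B(x,\rho)\le C\rho\ell,\qquad\int_{B(x,\rho)}(1-|\nabla\varphi|^2)=o(\rho\ell).
\end{equation}
By \eqref{red}, loops of length $o(1)$ at $x$ act trivially on $\frk l/\frk l_+$. For $\nu\in\frk a$, regard $\ee$ and $\nu$ as elements of $\frk l/\frk l_+$ through their matrices in the frame at $x$. Let $g_\nu(y)$ be their inner product for the quotient metric at $F(y)$. Then $g_\nu$ is single valued on $B(x,\rho)$. It comes from a function on the symmetric space with bounded derivatives, so $\nabla g_\nu$ and $\Delta g_\nu$ are bounded. By Lemma~\ref{sl2}(3),
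\begin{equation}\label{dg}
dg_\nu(\xi)=-2\ip{[\xi,\ee]}\nu+o(1)=-4\ip\xi{J\nu^s}+o(1)
\end{equation}
for unit tangent vectors $\xi$. If $\gamma\subset B(x,\rho)$ is a loop of length $O(\ell)$, then by \eqref{eqloop} and Lemma~\ref{gap},
\begin{equation}\label{flux}
\operatorname{dist}(N_\gamma,\frk a)=o(|\gamma|),\qquad\int_\gamma dg_\nu\circ J=-2\ip{N_\gamma}\nu+o(|\gamma|).
\end{equation}

\begin{lemma}\label{upper}
There are $\Theta$ and $S_0$ such that, for each fixed $S\ge S_0$ and large $k$,
\[
\area B(x,S\ell)\le\Theta S\ell^2 .
\]
If $\nu\in\frk a$ is orthogonal to $\ee$, then $\int_{B(x,S\ell)}|\nabla g_\nu|^2=o(\ell^2)$.
\end{lemma}

{\bf Proof:} Let $s\le\rho/2$. Truncate $g_\nu-g_\nu(x)$ at $\pm Cs$, multiply by a cutoff function for $B(x,\rho)$, and integrate against $\Delta g_\nu$. This gives
\begin{equation}\label{trunc}
\int_{B(x,s)}|\nabla g_\nu|^2\le Cs\int_{B(x,\rho)}\big(\rho^{-1}|\nabla g_\nu|+|\Delta g_\nu|\big)\le Cs\ell .
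\end{equation}
If $\nu\perp\ee$, the limit of $g_\nu$ vanishes on the totally geodesic plane $e^{\R\hh}e^{\R\ee}o$, because $\ee$ acts trivially on $\frk l/\frk l_+$ and $\hh$ acts by a scalar. Where $|\nabla\varphi|$ is close to $1$, the tangent plane of $M$ is close to the tangent plane $\R v+\R Jv$ of this orbit. So
\[
|\nabla g_\nu|+|\Delta g_\nu|\le C(1-|\nabla\varphi|^2)^{1/2}+o(1).
\]
By \eqref{slow}, the bound in \eqref{trunc} improves to $o(s\ell)$. This is the second assertion.

Let $\Theta$ be large, and let $s_0\le\rho$ be the largest radius with $\area B(x,s_0)\ge\Theta s_0\ell$. By \eqref{slow}, $s_0\le\rho/4$. It suffices to show that $s_0=O(\ell)$, so suppose that $s_0/\ell\to\infty$. By \eqref{trunc} and the Cauchy--Schwarz inequality, there is $s\in[s_0,2s_0]$ such that $B=B(x,s)$ has perimeter $L\le C\Theta\ell$ and $\int_{\partial B}|\nabla g_\nu|\le C\sqrt\Theta\,\ell$ for all $\nu$ in a basis of $\frk a$. Here $C$ does not depend on $\Theta$. Join the boundary loops to $x$ by shortest paths. By \eqref{flux},
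\[
\sum|N_\gamma|\le C\sqrt\Theta\,\ell .
\]
Since $\int_B\Delta g_\nu=o(\ell)$, \eqref{flux} also gives $\sum N_\gamma=o(\ell)$. Thus $\sum N_\gamma\in\frk l_+$, and Lemma~\ref{gap} and \eqref{eqloop} give, at $x$,
\[
\Big|\sum N_\gamma\Big|\le C\Big|\sum N_\gamma^\perp\Big|\le Cs\sum|N_\gamma|+CL^2 .
\]
The operator $R$ varies by $O(s)$ along our paths. So \eqref{eqarea} yields
\[
\Theta s_0\ell\le\area B\le Cs\sum|N_\gamma|+CL^2\le C\sqrt\Theta\,s_0\ell+o(s_0\ell).
\]
This is impossible if $\Theta$ is large. \qed

The surface may have thin necks, so we need the following substitute for the Poincar\'e inequality.

\begin{lemma}\label{poin}
Let $B_k$ be surfaces of bounded area, in which relatively compact domains of perimeter $L\le c$ have area at most $CL^2$. Let $K_k\subset B_k$ be connected sets whose $c$-neighborhoods are relatively compact. If the functions $u_k$ are uniformly Lipschitz and $\int_{B_k}|\nabla u_k|\to0$, then the oscillation of $u_k$ on $K_k$ tends to zero.
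\end{lemma}

{\bf Proof:} Suppose not, and fix a large integer $p$. Choose $y_1,\dots,y_p\in K_k$ at which the values of $u_k$ differ by amounts bounded below independently of $k$. For a small fixed $s_0$, the ranges of $u_k$ on the balls $B(y_i,s_0)$ are still uniformly separated. These balls have area at least $cs_0^2$. By the coarea formula, we can separate the ranges by levels of length $o(1)$. Let $\Omega_i\supset B(y_i,s_0)$ be the resulting disjoint regions. Then $\alpha(s)=\area(\Omega_i\cap B(y_i,s))$ satisfies
\[
\alpha'\ge c\min(\sqrt\alpha,1)-o(1),\qquad\alpha(s_0)\ge cs_0^2 .
\]
So for large $k$ the area of each $\Omega_i$ is bounded below by a constant independent of $p$. This is absurd for large $p$. \qed

We shall also use the following way of making a function single valued. Let $u$ be a Lipschitz function on $\tilde B(x,3S\ell)$ whose values at any two lifts of the same point differ by $o(1)$. On $B(x,S\ell)$ put
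\begin{equation}\label{hat}
\hat u(y)=\min_{\tilde y}\big(u(\tilde y)+\varepsilon_k\,d(x,\tilde y)/\ell\big),
\end{equation}
the minimum being over the lifts of $y$. If $\varepsilon_k\to0$ slowly, it is attained in $\tilde B(x,2S\ell)$. So $\hat u$ is Lipschitz, $\hat u=u+o(1)$, and almost everywhere $d\hat u=du+o(1/\ell)$ for some lift.

\begin{lemma}\label{radial}
There are loops at $x$ of length $O(\ell)$ whose logarithms $N$ are such that $N/\ell$ tends to a positive multiple of $\ee$. There is an integer $n$ such that any loops of length $O(\ell)$ at $x$ have monodromy $e^{bN}e^\mu$, with $b\in\frac1n\Z$ bounded and $\mu\in\frk l_+\cap\frk g$.
\end{lemma}

{\bf Proof:} For loops of length $O(\ell)$, the limit of $N_\gamma/\ell$ lies in the discrete group $\Lambda\cap\frk a$. This group contains a nonzero multiple of $\ee$. Suppose the limit is not in $\R\ee$. Then there is $\nu\in\frk a$, orthogonal to $\ee$, whose inner products with $\Lambda\cap\frk a$ are integers, and whose inner product with this limit is not zero.

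Use the exponential map to identify a neighborhood of $o$ with an open set of $T_oD$, and put $\lambda(y)=2\ip{\nu^s}{F(y)}/\ell$ on $\tilde B(x,3S\ell)$. Its values at two lifts of a point differ by an integer plus $o(1)$. By \eqref{dg}, $\ell|\nabla\lambda|\le C|\nabla g_\nu|+o(1)$. Apply \eqref{hat} to $u=\operatorname{dist}(\lambda,\Z)$, and divide lengths by $\ell$. By Lemmas~\ref{iso}, \ref{upper} and \ref{poin}, $u=o(1)$ on $\tilde B(x,(S-1)\ell)$ for every fixed $S$. So $\lambda$ changes by $o(1)$ along $\gamma$, which is a contradiction. Thus all limits lie in $\R\ee$.

They are not all zero. Indeed, for large $S$, Lemma~\ref{upper} gives a ball of radius between $S\ell$ and $2S\ell$ with perimeter at most $2\Theta\ell$. If its boundary loops all had $N_\gamma\in\frk l_+$, its area would be at most $C\Theta^2\ell^2$ by Lemma~\ref{gap} and \eqref{eqarea}. This contradicts \eqref{dens}. The lemma follows, since the lattices in $\frk l/\frk l_+$ converge and $[\frk l,\frk l]\subset\frk l_+$. \qed

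Fix a complex hypersurface $w\mapsto\iota(w)$ through $o=\iota(0)$, transversal to $\ee$. Write $w=(w',w'')$, where $\ee^s$ and the $w'$-directions span $\frk h$ over $\C$. With $N$ as in Lemma~\ref{radial}, we use the holomorphic coordinates
\[
(t,w)\longmapsto e^{tN/|N|}\iota(w)
\]
near $o$. They converge as $k\to\infty$. Let $\eta(T)$ be the supremum of $|w|$ on $\tilde B(x,T\ell)$.

\begin{lemma}\label{flat}
For every $j$, we have $\eta(\log^4\ell)\le\ell^j$ for large $k$.
\end{lemma}

{\bf Proof:} It suffices to prove that $\eta(T)\le\ell^{1/2}\eta(3T)$ whenever $T$ is a fixed multiple $\ge1$ of $\log^4\ell$. Suppose this fails, and put $\eta=\eta(3T)$.

{\it Step 1: the monodromy almost preserves $w$.} The horizontal distribution is invariant under translation in $t$. So along $M$ we have $|dw''-\zeta\,dt|\le C|w|\,ds$ for a constant vector $\zeta$. Integrating along the loop with monodromy $e^N$, we find $|\zeta|\le C\eta$.

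Now take a loop of length $O(\ell)$ at a point of $\tilde B(x,2T\ell)$. Lemma~\ref{radial} applies at such points, with the same $\frk l,\frk l_+$ and $\Lambda$. So the monodromy is $e^{bN}e^\mu$. Along the loop, $w''$ changes by $O(\eta\ell)$. But $e^{bN}$ preserves $w$, and $e^\mu$ changes $w''$ by at least $c|\mu|$ by Lemma~\ref{gap}. Therefore
\begin{equation}\label{mu}
|\mu|\le C\eta\ell .
\end{equation}

{\it Step 2: the choice of a point.} Let $\beta(y)$ be the diameter of $w(\tilde B(y,\ell))$. Some $y_0\in\tilde B(x,T\ell)$ has $\beta(y_0)\ge\ell^{1/2}\eta/(T+1)$. Choose $y\in\tilde B(y_0,T\ell)$ at which $\beta(y)\exp(-d(y_0,y)/\ell\sqrt T)$ is at least half its supremum. Since $\beta\le2\eta$, we have $d(y_0,y)=o(T\ell)$. Hence $\beta\le3\beta(y)$ within distance $O(\ell)$ of $y$. Also $\eta\ell=o(\beta(y))$ and $\beta(y)\le C\ell$.

{\it Step 3: the blow-up.} Divide lengths by $\ell$, and let $B_S$ be the ball of radius $S$ about $y$ in $M$, with $S$ large and fixed. On the universal cover consider the holomorphic map $\Xi=(z,\psi)$, where
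\[
z=\exp\Big(2\pi in\,\frac{t-t(y)}{|N|}\Big),\qquad\psi=\frac{w-w(y)}{\beta(y)} .
\]
On the ball of radius $3S$ we have $|\psi|\le CS$. There $|dz|$ is bounded above and $|d\Xi|$ is bounded below, independently of $k$. By \eqref{mu}, two branches of $\Xi$ differ by $o(1)$, and their differentials differ by $o(|d\Xi|)$. Applying \eqref{hat} to the real coordinates, we get a single valued Lipschitz map $\hat\Xi=(\hat z,\hat\psi)$ on $B_S$ with $d\hat\Xi=d\Xi+o(|d\Xi|)$.

Let $I(s)=\int_{B_s}|d\hat\psi|^2$, and let $L(s)$ be the perimeter of $B_s$. Up to $o(1)$, the integrand is bounded by a constant times the pullback under $\hat\psi$ of the Euclidean K\"ahler form. Integration by parts with a cutoff function and Lemma~\ref{upper} give $I(S-1)\le CS^3$. Stokes' formula gives
\[
I(s)\le C\Big(\int_{\partial B_s}|d\hat\psi|\Big)^2+o(1)\le CL(s)I'(s)+o(1).
\]
By Lemma~\ref{upper}, $L(s)\le4\Theta$ on a subset of $[4,S-1]$ of measure at least $S/2$. Hence $I(4)\le CS^3e^{-cS}+o(1)$, with $c,C$ independent of $S$. As $S$ is arbitrary, $I(4)\to0$.

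Give $B_4$ the metric induced by the branches of $\Xi$, patched by a partition of unity. Its area is bounded. The map $\hat\Xi$ is almost isometric and almost holomorphic, so Stokes' formula shows that domains of perimeter $L$ have area at most $CL^2$. By Lemma~\ref{poin}, the oscillation of $\hat\psi$ on $B_1$ tends to zero. But by the definition of $\beta(y)$ it tends to $1$. \qed

\begin{prop}\label{local}
Outside a compact subset of $M$, there is a single valued flat section $N$ of $\LL\cap\frk g$ over $\EE$ with $e^N\in\Gamma$ and with the following properties. As $x\to\infty$, the pair $(x,N)$ is $o(1)$-critical and $c\ell\le|N|\le C\ell$. For every $j$ and all $x$ far enough out, $F(\tilde B(x,\ell))$ lies within $\ell^j$ of $\{e^{\tau N}F(x):|\tau|\le C\}$.
\end{prop}

{\bf Proof:} The estimate \eqref{mu} holds for every $T$ as above. Together with the bound $\eta(3T)\le\ell^j$ just proved and \eqref{wedge}, it shows that the logarithms of all loops of length $O(\ell)$ at $x_k$ are proportional.

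Our conclusions hold along a subsequence of every sequence. So there is $C\ge1$ such that at every far point of $\EE$, some loop of length at most $C\ell$ has nontrivial monodromy, and all loops of length at most $4C\ell$ have proportional logarithms. The rational line which they span is therefore locally constant. Its generator in $\LL$ with $\ip v{JN^{\frk h}}>0$ is a single valued flat section. A fixed multiple of it has its exponential in $\Gamma$. The remaining assertions follow from Lemmas~\ref{lower}, \ref{radial} and \ref{flat}. \qed

\section{On the Algebraicity}

\begin{prop}\label{discs}
Outside a compact subset of $M$, the set $\EE$ is a finite union of punctured discs, with the punctures at infinity.
\end{prop}

{\bf Proof:} Fix a large $j$, and then a large regular value $r$ of $\varphi$ on $\EE$.

From each far point $x\in\EE$ there is a path of length at most $C$ to the level $\varphi(x)-1$. Indeed, $\varphi$ is superharmonic, so each sphere about $x$ of bounded radius contains a point where $\varphi\le\varphi(x)$. These points are heavy. If $\varphi>\varphi(x)-1$ on a large ball, the unit balls about them contradict Proposition~\ref{decay}(1).

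So each $x\in\EE\cap\{\varphi\ge r\}$ is the start of a chain $x=x_p,x_{p-1},\dots,x_0$, with $\varphi(x_i)=r+i$ for $i<p$, whose consecutive points are joined in $\{\varphi\ge r\}$ by paths of length at most $C$. In particular $\EE\cap\{\varphi\ge r\}$ has finitely many components. Let $\EE_1$ be one of them, and work on its universal cover. There the sublattices $W_k$ with $\sigma_k>\sigma_{k+1}$ are constant. Their covolumes extend $\varphi$ to a smooth function on $D$, invariant under $e^{\R N}$.

{\bf Claim:} The curve $s\mapsto e^{-isN}F(x)$, $s\ge0$, stays in $D$ and crosses the levels of $\varphi$ transversally until it reaches the level $r$. It does so at a time $s(x)$ and at a point $\pi(x)$ within $C\ell(x_0)^{j-1}$ of $e^{\R N}F(x_0)$. Moreover $s(x)\to\infty$ as $\varphi(x)\to\infty$.

Put $\ell_i=\ell(x_i)$. We add the errors of Proposition~\ref{local} over $O(1/\ell_i)$ steps. This shows that the path from $x_i$ to $x_{i-1}$ stays within $C\ell_i^{j-1}$ of points $e^{\tau N}F(x_i)$ with $\tau|N|$ bounded. After rescaling $\tau$, this orbit is $C^1$-close on compact sets to the orbit of Lemma~\ref{sl2}(2). The latter is proper, and on it $\varphi=\mathrm{const}+\kappa^{-1}\log(1+\operatorname{Im}\tau)$. So if our curve meets the level $\varphi(x_i)$ within a small distance $\varepsilon_i$ of $e^{\R N}F(x_i)$, it goes on to the next level, and
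\[
\varepsilon_{i-1}\le C(\varepsilon_i+\ell_i^{j-1}).
\]
We have $\varepsilon_p=0$, and the $\ell_i$ decrease geometrically. Thus $\varepsilon_i\le C\ell_i^{j-1}$ if $j$ is large. Each full step takes time at least $c/\ell_i$. This proves the claim.

{\bf Continuation of the Proof:} By transversality, $\pi$ and $s$ are continuous. Let $\ell=e^{-\kappa r}$, and let $\Gamma_1$ be the monodromy group of $\EE_1$. It commutes with $N$. By \eqref{dens}, the level $r$ of $\EE_1$ is covered by $O(1/\ell)$ balls of radius $\ell$. Fix $o=F(y)$ with $y$ on this level. By the claim and Proposition~\ref{local}, the continuous function $d(\pi(x),\Gamma_Ne^{\R N}o)$ takes its values in $O(1/\ell)$ intervals of length $C\ell^{j-1}$. Here $\Gamma_N\supset\Gamma_1$ is the centralizer of $N$ in $\Gamma$. The function vanishes at $y$, so it is everywhere at most $\ell^{j-3}$.

Suppose $T\in\Gamma_N$ and $d(Te^{uN}o,o)\le3\ell^{j-3}$ with $u\in\R$. Multiplying $T$ by a power of $e^N$, we may assume $|u|\le1$. By Lemma~\ref{unip}, $T$ is unipotent and $|\log T+uN|\le C\ell^{j-3}$. So $T\in e^{\R N}$ by \eqref{wedge}. Thus distinct orbits $Te^{\R N}o$ are more than $3\ell^{j-3}$ apart. By connectedness, $\pi$ stays within $\ell^{j-3}$ of the single orbit $e^{\R N}o$, and $\Gamma_1\subset e^{\R N}$. We rescale $N$ so that $e^N$ generates $\Gamma\cap e^{\R N}$.

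Take a hypersurface $\iota$ at $o$ as in Section 7. We can write $\pi(x)=e^{uN}\iota(w)$ with $w$ and $\operatorname{Im}u$ small, and by Lemma~\ref{unip} this expression is unique. Therefore
\[
F(x)=e^{\tau N}\iota(w),\qquad\tau=u+is(x).
\]
The functions $\tau$ and $w$ are continuous. They are holomorphic, since $(\tau,w)\mapsto e^{\tau N}\iota(w)$ is locally biholomorphic into the compact dual of $D$. The monodromy fixes $w$ and adds integers to $\tau$. So $z=e^{2\pi i\tau}$ and $w$ are holomorphic on $\EE_1$, $w$ is bounded, and $z\to0$ at infinity. In particular $z$ is proper, hence of finite degree, over a small punctured disc.

The map $f$ factors through $(z,w)$ and is generically injective. So some linear combination of the components of $w$ separates the points of a general fiber of $z$. Its discriminant is a bounded holomorphic function on the punctured disc, not identically zero. Thus it has no zeros near the puncture, and $z$ is unramified there. \qed

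{\bf Proof of Theorem~\ref{thm1}:} A period map on an algebraic curve has finite area by the Schwarz lemma~\cite{Gr}. Conversely, suppose $Z$ has finite area. Pass to a neat subgroup of finite index, and let $M$ be the normalization of a component of the preimage of $Z$. If $M$ is not compact, Propositions~\ref{peel} and \ref{discs} allow us to remove finitely many punctured discs so that what remains is compact or has a larger exponent. By Lemma~\ref{fast} there are only finitely many possible exponents. So the process stops, and $M$ is a compact Riemann surface minus a finite set. Its image $Z$ is quasi-projective by~\cite[Theorem 1.1]{BBT}. \qed

{\bf Proof of Corollary~\ref{cor1}:} We may assume that $\Gamma$ is neat. By Bishop's compactness theorem~\cite{Bi}, a subsequence converges to an effective analytic cycle of finite area. It is horizontal, as this is a closed condition on positive currents. Its components are algebraic by Theorem~\ref{thm1}. By \eqref{eqmod} each of them has area at least $\pi$, so there are finitely many. \qed

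For Theorem~\ref{thm2} we use the theorem of Hartogs and Oka~\cite[Chapter 4]{Ni}. Let $T$ be a ball in $\C^d$, and let $Y\subset T\times\C$ be a bounded, relatively closed set with pseudoconvex complement. If the fiber $Y_t$ is finite for $t$ in a set of positive measure, then $Y$ is empty or an analytic hypersurface.

{\bf Proof of Theorem~\ref{thm2}:} Embed $X$ by a sufficiently ample linear system, and consider the family of smooth curves $C_t$ cut out by linear subspaces. By Crofton's formula, the integral in the theorem is finite if and only if the average over $t$ of the Hodge area of $U\cap C_t$ is finite. If $U$ is Zariski open, these areas are bounded by the Schwarz lemma.

Conversely, suppose that the integral is finite, and put $Y=X-U$. Let $C_t$ meet $U$ in a set of finite area, and let $M$ be a component of $U\cap C_t$. If $f$ is constant on $M$, then $M=C_t$ by properness. Otherwise Theorem~\ref{thm1} shows that $M$ is a finite branched cover of a smooth algebraic curve. The genus of $M$ is finite, and the preimage of a small circle about a puncture has a bounded number of components. So the Riemann--Hurwitz formula leaves only finitely many branch points. Thus $M$ is algebraic, its inclusion in $C_t$ extends over the punctures, and $Y\cap C_t$ is finite.

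Next, $U$ is locally pseudoconvex. The distance to a point of the symmetric space is subharmonic along a horizontal disc. Hence a family of discs in $U$, whose boundaries have bounded length and stay in a compact subset of $U$, has bounded image in $\Gamma\backslash D$. By properness the discs stay in a compact subset of $U$.

Let $C_{t_0}$ be any curve of the family which meets $U$. For $t$ in a ball $T$ about $t_0$, the Riemann--Roch theorem gives a holomorphic family of nonconstant meromorphic functions $h_t$ on $C_t$ with poles only in $U$. Put $\mathcal Y=\{(t,y):y\in Y\cap C_t\}$. The map $(t,y)\mapsto(t,h_t(y))$ is finite. The image of $\mathcal Y$ has pseudoconvex complement, as one sees by summing local plurisubharmonic exhaustions over the fibers. By the theorem of Hartogs and Oka, $\mathcal Y$ is contained in a hypersurface. Since its complement is locally pseudoconvex, $\mathcal Y$ is a union of components of this hypersurface.

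Every point of $Y$ lies on such a curve $C_{t_0}$, and the evaluation map $(t,y)\mapsto y$ is a submersion. So $Y$ is analytic, and it is algebraic by Chow's theorem. \qed

\begin{rem}
The lattice is essential. In a cusp of a hyperbolic surface of finite area, cut along infinitely many pairs of short, nearby, disjoint geodesic arcs of equal length, and glue each pair crosswise. The result has infinite genus. Its developing map is a real variation of weight one whose Hodge metric is complete and has finite area. For generic gluings the monodromy is not finitely generated.
\end{rem}

\begin{rem}
In Theorem~\ref{thm2} the mixed volume cannot be replaced by $\int_Uf^*\omega^n$. The product of two copies of $\C-\{0,1\}$ carries a proper period map of finite volume. A Fatou--Bieberbach map of $\C^2$ with nondense image embeds this product in $\mathbb P^2$ as an open set which is not Zariski open.
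\end{rem}

\end{document}
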